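\documentclass{article}
\usepackage{amsmath,amsfonts,latexsym}
\numberwithin{equation}{section}
\newcommand{\ov}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\vs}{\vskip0.3cm}
\begin{document}
\title{A Short Proof of the Sharp Upper Bound for the First Eigenvalue of the Wentzell-Laplace Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{Key words and phrases: Wentzell eigenvalue, Reilly's formula, Obata's equation, rigidity.}}

\begin{abstract}
We give a short proof of the upper bound of Xia and Wang for the first nonzero Wentzell eigenvalue of a compact manifold with strictly convex boundary, including its equality case. Both come from one integral identity. When equality holds, the harmonic extensions of the first eigenfunctions of the boundary give the coordinates of an isometry onto a Euclidean ball. Xia's rigidity theorem, on which the original proof depends, is not used and follows as a corollary.
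\end{abstract}

\section{Introduction and Statement of the Results}

Let $M$ be a smooth compact connected Riemannian manifold of dimension $n\geq 2$, with nonempty boundary $\pa M$ and outward unit normal $\nu$. We write $\ov\na,\ov\Delta$ for the connection and the Laplacian of $M$, and $\na,\Delta$ for those of $\pa M$. For a constant $\beta\geq0$, the Wentzell eigenvalue problem is
\begin{equation}\label{wentzell}
\left\{\begin{array}{ll}
\ov\Delta u=0 & \mbox{in } M,\\
-\beta\Delta u+\pa_\nu u=\lambda u & \mbox{on } \pa M.
\end{array}\right.
\end{equation}
The case $\beta=0$ is the Steklov problem. The spectrum is discrete, the eigenvalue $0$ belongs to the constants, and the next eigenvalue is
\begin{equation}\label{rayleigh}
\lambda_{1,\beta}=\inf\left\{\int_M|\ov\na u|^2+\beta\int_{\pa M}|\na u|^2\ :\ \int_{\pa M}u=0,\ \int_{\pa M}u^2=1\right\},
\end{equation}
where $u$ ranges over $C^\infty(M)$.

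On the Euclidean ball of radius $1/c$, a homogeneous harmonic polynomial of degree $k$ solves \eqref{wentzell} with $\lambda=\beta k(k+n-2)c^2+kc$. The boundary values of these polynomials are complete in $L^2$, so for this ball (cf. \cite{DKL})
\begin{equation}\label{ball}
\lambda_{1,\beta}=\beta(n-1)c^2+c.
\end{equation}

Let $\eta_1$ be the least positive eigenvalue of $-\Delta$ on $\pa M$, which is not assumed to be connected. Our purpose is to give a simpler proof of the following result of Xia and Wang \cite[Theorem 1.1]{XW}. They state it for $\beta>0$; the case $\beta=\kappa_0=0$ is in their earlier paper \cite{WX}.
\vs
{\bf Theorem 1.1.} {\it Suppose that $\Ric\geq-\kappa_0$ on $M$ and that every principal curvature of $\pa M$ is at least $c$, where $\kappa_0\geq0$ and $c>0$ are constants. Then, for each $\beta\geq 0$,
\begin{equation}\label{main}
\lambda_{1,\beta}\leq\beta\eta_1+\frac{2\eta_1+\kappa_0+\sqrt{(2\eta_1+\kappa_0)^2-4(n-1)\eta_1c^2}}{2(n-1)c},
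\end{equation}
the quantity under the square root being non-negative. Equality occurs exactly when $\kappa_0=0$ and $M$ is isometric to the ball of radius $1/c$ in ${\mathbf R}^n$.}
\vs
In \cite{XW} the equality case is reduced to the next statement, a theorem of Xia \cite{X}. Here it is a by-product of the proof.
\vs
{\bf Corollary 1.2.} {\it If the hypotheses of Theorem 1.1 hold with $\kappa_0=0$, then $\eta_1\geq(n-1)c^2$, and equality characterizes the ball of radius $1/c$ in ${\mathbf R}^n$.}
\vs
For the inequality \eqref{main} we keep the test function of \cite{XW} and its use of Reilly's formula \cite{Re}, a method going back to Choi and Wang \cite{CW}. We only collect the successive estimates into one identity. The main simplification is in the equality case. Xia's theorem is proved by another application of Reilly's formula and an appeal to the equality case of Ros's inequality \cite{Ro}. That in turn requires a second boundary value problem, a third application of Reilly's formula, and an Obata-type theorem for manifolds with boundary. We avoid this chain by observing that equality in \eqref{main} makes {\it every} first eigenfunction of $\pa M$ extremal in the identity. One eigenfunction shows that the boundary is a round sphere. The $n$ coordinates of this sphere are then first eigenfunctions too, so their harmonic extensions have parallel gradients and identify $M$ with the ball.

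Related rigidity arguments are known. Raulot and Savo \cite[Theorem 19]{RS} show that the boundary is round under non-negative sectional curvature, and then invoke Xia's theorem. Chao Xia and Xiong \cite[Section 4]{XX}, following an idea of Andrews, write the boundary as two graphs in a Riemannian product and apply the inradius rigidity theorem of \cite{L}. The idea of extending an isometric embedding of the boundary harmonically, which we use in the last step, is due to Hang and Wang \cite[Proposition 2]{HW}; see also Miao and Wang \cite[Section 3]{MW}. None of these results is assumed below. Apart from Reilly's formula, we use only textbook facts.

\section{Proofs of Theorem 1.1 and Corollary 1.2}

Let $g$ be the metric of $\pa M$, let $\sigma(X,Y)=\langle\ov\na_X\nu,Y\rangle$ be its second fundamental form, and let $H={\rm trace}\,\sigma/(n-1)$. For $f\in C^\infty(M)$ put $z=f|_{\pa M}$ and $h=\pa_\nu f$. Differentiating $\ov\na f=\na z+h\nu$ along $\pa M$ gives, for $X,Y$ tangent to $\pa M$,
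\begin{equation}\label{hess}
\ov\na^2f(X,Y)=\na^2z(X,Y)+h\sigma(X,Y),\quad
\ov\na^2f(X,\nu)=Xh-\sigma(X,\na z).
\end{equation}
When $f$ is harmonic, Reilly's formula \cite{Re}, the integrated Bochner formula, reads
\begin{equation}\label{reilly}
\int_M\left(|\ov\na^2f|^2+\Ric(\ov\na f,\ov\na f)\right)
=-\int_{\pa M}\left(2h\Delta z+(n-1)Hh^2+\sigma(\na z,\na z)\right).
\end{equation}

We also use Obata's classical characterization of the sphere. Its standard proof is short, and we include it.
\vs
{\bf Lemma 2.1} (\cite{O}). {\it Let $(\Sigma,g)$ be closed, connected and of dimension $m\geq2$. If $\na^2z=-c^2zg$ for a function $z\not\equiv0$ and a constant $c>0$, then $\Sigma$ is a round sphere of radius $1/c$.}
\vs
{\it Proof.} Normalize so that $c=1$ and $z(p)=\max|z|=1$. Along a unit speed geodesic $\gamma(t)$ from $p$, the equation integrates to $z=\cos t$ and $\na z=-(\sin t)\gamma'$. Differentiating the latter through a family of such geodesics, with variation field $J$, we get $(\cos t)J=(\sin t)J'$, and hence $J''=-J$. Thus $\exp_p^*g=dt^2+(\sin^2t)\,g_{S^{m-1}}$. So $\Sigma$ has curvature $1$ on a dense set, hence everywhere, and it is covered by the unit sphere. By the same integration, the lift of $z$ is the cosine of the distance from a preimage of $p$, so it takes the value $1$ only once. The covering therefore has one sheet. \hfill$\Box$
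\vs
{\it Proof of Theorem 1.1.} Let $z$ be any function with $\Delta z=-\eta_1z$ and $\int_{\pa M}z^2=1$. Let $f$ be its harmonic extension to $M$, and set
$$
D=\int_M|\ov\na f|^2=\int_{\pa M}zh,\qquad q(t)=(2\eta_1+\kappa_0)t-(n-1)ct^2-c\eta_1.
$$
Since $\int_{\pa M}|\na z|^2=\eta_1$ and $\int_{\pa M}h^2=D^2+\int_{\pa M}(h-Dz)^2$, we can write \eqref{reilly} as
\begin{equation}\label{identity}
\begin{split}
q(D)={}&\int_M|\ov\na^2f|^2+\int_M\left(\Ric(\ov\na f,\ov\na f)+\kappa_0|\ov\na f|^2\right)\\
&+\int_{\pa M}(\sigma-cg)(\na z,\na z)+(n-1)\int_{\pa M}\left((H-c)h^2+c(h-Dz)^2\right).
\end{split}
\end{equation}
All the integrands are non-negative, so $q(D)\geq0$. Hence the concave quadratic $q$ has real roots, and $D$ is at most the larger root $t_+$, which is the fraction in \eqref{main}. As $\int_{\pa M}z=0$, we may test \eqref{rayleigh} with $f$ and obtain
\begin{equation}\label{chain}
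\lambda_{1,\beta}\leq\beta\eta_1+D\leq\beta\eta_1+t_+.
\end{equation}
This is \eqref{main}. For the ball of radius $1/c$ and $\kappa_0=0$ we have $\eta_1=(n-1)c^2$ and $t_+=c$, so equality holds by \eqref{ball}.

Conversely, suppose that equality holds in \eqref{main}. By \eqref{chain}, $q(D)=0$ for {\it every} choice of $z$. Then \eqref{identity} gives
$$
\ov\na^2f=0,\qquad h=Dz,\qquad \sigma(\na z,\na z)=c|\na z|^2,\qquad h\sigma=chg,
$$
the last because $H=c$, and so $\sigma=cg$, wherever $h\neq0$. The second formula in \eqref{hess}, with $X=\na z$, becomes $(D-c)|\na z|^2=0$, whence $D=c$. Using also the first formula, we find that every $\eta_1$-eigenfunction $z$ and its harmonic extension $f$ satisfy
\begin{equation}\label{all}
\ov\na^2f=0,\qquad \pa_\nu f=cz,\qquad \na^2z=-c^2zg.
\end{equation}
The trace of the last equation gives $\eta_1=(n-1)c^2$. Therefore $0=q(c)=c\kappa_0$, that is, $\kappa_0=0$.

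Let $B\subset{\mathbf R}^n$ be the closed ball of radius $1/c$ about the origin, and let $\Sigma$ be a component of $\pa M$ whose first nonzero eigenvalue is $\eta_1$. There is an isometry $(z_1,\dots,z_n):\Sigma\to\pa B$. For $n\geq3$ this follows from \eqref{all} and Lemma 2.1; for $n=2$ it holds because a circle with first nonzero eigenvalue $c^2$ has length $2\pi/c$. Extend the $z_i$ by zero to the rest of $\pa M$. They are eigenfunctions with eigenvalue $(n-1)c^2=\eta_1$, so \eqref{all} applies to their harmonic extensions $f_i$. Thus the map
$$
F=(f_1,\dots,f_n):M\to{\mathbf R}^n
$$
has parallel differential, and $dF(\nu)=cF$ on $\pa M$.

At a point of $\Sigma$, the map $dF$ takes $T\Sigma$ isometrically onto the tangent space of $\pa B$, and takes $\nu$ to the unit normal $cF$. Being parallel, $dF$ is then a linear isometry at every point of $M$. It would vanish on any other component of $\pa M$, so $\pa M=\Sigma$. Since $\ov\Delta|F|^2=2n>0$, the maximum principle gives $|F|<1/c$ in the interior of $M$. So $F:M\to B$ is a local isometry taking interior to interior and boundary to boundary. It is a covering because $M$ is compact, and an isometry because $M$ is connected and $B$ is simply connected. \hfill$\Box$
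\vs
{\it Proof of Corollary 1.2.} When $\kappa_0=0$, the fact that $q$ has real roots says that $\eta_1\geq(n-1)c^2$, and the ball attains this value. If $\eta_1=(n-1)c^2$, then $q(t)=-(n-1)c(t-c)^2\leq0$, so \eqref{identity} forces $q(D)=0$ for every $z$. This is all that was used above to construct the isometry $F$. \hfill$\Box$

\end{document}
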